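\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}


\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\E{{\mathbb E}}
\def\Prob{{\mathbb P}}
\def\Nc{{\mathcal N}}
\def\Ec{{\mathcal E}}
\def\pdim{{\rm pdim}}
\def\cc{{\rm cc}}
\def\D{\Delta}
\def\la{\lambda}
\newcommand{\eps}{\varepsilon}
\def\qand{\quad \mbox{ and } \quad}

\title{The Prague dimension of graphs of bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that the largest Prague dimension of a graph with $n$ vertices and maximum degree $\D$ is
$(1/2+o(1))\,\D\ln n/\ln\D$ as $\D\to\infty$, uniformly in $n\geq e^{\D}$. In the same range, the largest
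number of cliques needed to cover the edges of the complement has order $\D^2\ln n/\ln\D$.
For large graphs this closes two gaps left by the work of Alon (1986) and of Eaton and R\"odl (1996).
\end{abstract}

\bigskip

{\small
\noindent{\bf AMS 2020 Classification:}
primary: 05C62, 05C70;
secondary: 05D40, 05C15.\\
\noindent
{\bf Keywords:} Prague dimension, product dimension, clique cover, nets of boxes}

\section{Introduction and main results}

The Prague dimension, or product dimension, of a graph is the least number of proper vertex colourings
such that every two non-adjacent vertices have the same colour in at least one of them. It was introduced
by Ne\v{s}et\v{r}il, Pultr, and R\"odl \cite{NP, NR} as an analogue of the dimension of a partial order.
(Their definition also asks that distinct vertices receive distinct tuples of colours, so that the graph
embeds in a direct product of complete graphs. This changes the value by at most one.) Background can be
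found in \cite{Al, AA, ER, GPW, LNP}. We determine asymptotically how large this dimension can be for a large
graph of given maximum degree, and we find the correct order in the corresponding problem for clique covers.
Our starting point is an idea that Litvak \cite{Li} used to bound the minimal dispersion. When a box of large
volume is approximated, each side should be recorded with its own precision, so that the size of the net is
governed by the volume and not by the shortest side. A net of this kind shows that one colouring carries
only about $\log_2\D$ bits of information per vertex. We then construct colourings which attain this limit.

\subsection{Notations}

We write $[m]=\{1,\dots,m\}$, and $C,c$ stand for positive absolute constants which may change from line
to line. In a graph $G=(V,E)$, the set of neighbours of $v$ is $N(v)$, and a {\it non-edge} is a pair of
distinct non-adjacent vertices. All colourings are proper. When we describe a colouring, the vertices left
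{\it blank} receive new, pairwise distinct colours. A colouring {\it covers} a non-edge if it gives both
ends the same colour. An independent set {\it covers} a non-edge if it contains both ends.

Thus $\pdim(G)$, the Prague dimension, is the least number of colourings covering all non-edges. Put
$$
  P(n,\D)=\max\{\pdim(G) \,\,|\,\, G \mbox{ has $n$ vertices and maximum degree at most } \D\}.
$$
By $Q(s,r)$ we denote the Prague dimension of the disjoint union of $r$ cliques of size $s$.

\subsection{Known results}

Lov\'asz, Ne\v{s}et\v{r}il, and Pultr \cite{LNP} proved that matchings, paths, and cycles on $n$ vertices
have dimension $(1+o(1))\log_2 n$. The results of Alon \cite{Al} give $P(n,\D)\leq C\D^2\ln n$.
Eaton and R\"odl \cite{ER} showed that, for large $\D$ and, say, $n\geq \D^2$,
\begin{equation}\label{er}
   \frac{c\,\D\ln n}{\ln\D+\ln\ln n}\leq P(n,\D)\leq C\,\D\ln n .
\end{equation}
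The constant in the upper bound was reduced in \cite{CMRS}. We are not aware of an improvement of the order
of either bound. For fixed $\D$ the left-hand side of (\ref{er}) is $o(\ln n)$, so these results do not
decide whether the coefficient of $\ln n$ grows with $\D$ at all.

For disjoint cliques it does not grow. Answering a question from \cite{LNP}, Alon and Alweiss \cite{AA} proved
that $Q(s,r)=(1+o(1))\log_2 r$ for every fixed $s\geq 2$. Their proof uses the method of Gargano, K\"orner,
and Vaccaro \cite{GKV}. They left open the behaviour of $Q(s,r)$ when $s$ and $r$ grow together.

\subsection{New results}

Our first theorem removes the term $\ln\ln n$ from (\ref{er}).

\begin{thm}\label{low}
Let $\D\geq 2$ and $n\geq 2\D$. Then
$$
   P(n,\D)\geq \frac{\D}{2}\cdot\frac{\ln (n/(11\D))}{\ln (64\D)} .
$$
\end{thm}

To prove it, we associate with $t$ colourings a box in dimension $nt$ from which the graph can be read off.
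Some sides of this box may be very short, but its volume is large, and so it can be taken from a small net
(Proposition~\ref{net}). The second theorem shows that this count gives the right answer.

\begin{thm}\label{up}
(i) For every $\alpha\in(0,1]$ and $\eps>0$ there is $\D_0$ such that for $\D\geq \D_0$,
$$
   P(n,\D)\leq \frac{1+\eps}{2\alpha}\cdot\frac{\D\ln n}{\ln\D},
   \quad\quad \mbox{ provided that } \quad \ln n\geq \D^\alpha .
$$
(ii) For all sufficiently large $\D$,
$$
   P(n,\D)\leq C\ln\ln\D\cdot\frac{\D\ln n}{\ln\D},
   \quad\quad \mbox{ provided that } \quad \ln n\geq \ln^8\D .
$$
\end{thm}

Taking $\alpha=1$, we obtain our main result: as $\D\to\infty$,
$$
   P(n,\D)=\left(\frac12+o(1)\right)\frac{\D\ln n}{\ln\D}
   \quad\quad \mbox{ uniformly in } \quad n\geq e^{\D}.
$$
So neither bound in (\ref{er}) has the correct order for large graphs. The two theorems determine the order
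of $P(n,\D)$ whenever $\ln n\geq\D^\alpha$ with $\alpha$ fixed. For $\ln^8\D\leq \ln n\leq\D^{o(1)}$ a factor
$\ln\ln\D$ remains between our bounds, and for smaller $n$ we claim no improvement of the upper bound.

In the proof of Theorem~\ref{up} we first divide the vertices into types, and reduce the problem to
distinguishing each neighbour of a vertex from the other vertices of that neighbour's type. Partitions
obtained from the local lemma play a similar role for the dimension of partial orders of bounded degree,
see \cite{FK, SW}, and \cite{GMNS} for the optimal order in that problem. A vertex then borrows the colour
of one of its neighbours, and the choice of the colouring in which it does so conveys almost $\log_2\D$ bits
about this neighbour. This works for edges lying in few triangles. The other edges can be grouped into
clusters, to which we apply the next theorem.

\begin{thm}\label{cliques}
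For every $\eps>0$ there is $C_\eps$ such that for all $s,r\geq2$,
$$
   Q(s,r)\leq (1+\eps)\log_2 r+C_\eps\, s^{1+\eps}.
$$
\end{thm}

Clearly $Q(s,r)\geq s$, and $Q(s,r)\geq\log_2 r$ by \cite{LNP}. Hence the Alon--Alweiss formula remains true
for $s\leq(\log_2 r)^{1-\eps}$, while it fails for $s\geq(1+\eps)\log_2 r$.

\subsection{Covering by cliques}

Let $\cc(\overline G)$ be the least number of independent sets covering all non-edges of $G$, that is, the
least number of cliques covering all edges of the complement. It is also known as the intersection number
of $\overline G$. Let $T(n,\D)$ be its maximum over graphs $G$ with $n$ vertices and maximum degree at most
$\D$. For large $\D$ and $n\geq\D^2$ one has
$$
   \frac{c\,\D^2\ln n}{\ln\D}\leq T(n,\D)\leq 2e^2(\D+1)^2\ln n .
$$
The upper bound is Alon's \cite{Al}, and the lower bound is from \cite{ER}. We show that for large graphs
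the lower bound is sharp up to a constant.

\begin{thm}\label{cover}
(i) For every $\alpha\in(0,1]$ there is $\D_0$ such that for $\D\geq \D_0$,
$$
   \frac19\cdot\frac{\D^2\ln n}{\ln\D}\leq T(n,\D)\leq \frac{C}{\alpha}\cdot\frac{\D^2\ln n}{\ln\D},
   \quad\quad \mbox{ provided that } \quad \ln n\geq \D^\alpha .
$$
(ii) For all sufficiently large $\D$,
$$
   T(n,\D)\leq C\ln\ln\D\cdot\frac{\D^2\ln n}{\ln\D},
   \quad\quad \mbox{ provided that } \quad \ln n\geq \ln^8\D .
$$
\end{thm}

Here we do not determine the asymptotic constant.

\section{Nets, types, and a probability lemma}\label{tools}

From now on $G=(V,E)$ has $n$ vertices and maximum degree at most $\D$, and $\la=\ln\D$.
Except in Proposition~\ref{net} and Theorem~\ref{low}, $\D$ is assumed to be sufficiently large.

\begin{defin}[net for a class of graphs]
Let $t\geq1$. A box
$$
   B=\prod_{v\in V}\prod_{j\in[t]} I_{v,j}\subset[0,1)^{V\times[t]}
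$$
represents $G$ if distinct vertices $u,v$ are adjacent exactly when $I_{u,j}\cap I_{v,j}=\emptyset$ for all
$j\in[t]$. A family of such boxes is a net for a class of graphs on $V$ if every graph of the class is
represented by a box of the family.
\end{defin}

A box represents only one graph, so a net is at least as large as the class.

Our constructions use the Lov\'asz local lemma, see \cite[Chapter~5]{AS}. Part (b) below follows from its
general form, because $1-x\geq e^{-2x}$ on $[0,1/2]$.

\begin{lemma}\label{lll}
Consider independent random variables and finitely many events, each determined by some of the variables.
Call two distinct events related if they use a common variable. In each of the following cases, with
positive probability none of the events occurs.

(a) Each event has probability at most $p$ and is related to at most $D$ events, where $ep(D+1)\leq1$.

(b) The events have weights $x_\Ec\in(0,1/2]$ such that $\Prob(\Ec)\leq x_\Ec\exp(-2\sigma_\Ec)$ for every
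$\Ec$, where $\sigma_\Ec$ is the total weight of the events related to $\Ec$.
\end{lemma}

The next lemma covers the non-edges that can be recognized from a partition of the vertices. It combines a
frugal colouring, in the sense of Hind, Molloy, and Reed \cite{HMR}, with a superimposed code \cite{KS}.

\begin{lemma}\label{types}
Every partition of $V$ into at most $S$ parts can be refined to a partition into at most $\D^2S$ parts,
called types, with the following property. There are at most $C\D\la^3\ln(S\D)$ colourings which cover every
non-edge $\{u,v\}$ such that $v$ has no neighbour of the same type as $u$. Each of these colourings has at
most $2\D\la$ colour classes with more than one element.
\end{lemma}

Two distinct vertices of the same type will be called {\it twins}. Thus, if a non-edge $\{u,v\}$ is not
covered by these colourings, then $u$ is a twin of a neighbour of $v$.

\begin{proof}
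Let $\beta=\lceil\la\rceil$. Distribute the vertices independently and uniformly among $\D$ groups.
The probability that a given vertex has at least $\beta$ neighbours in some group is at most
$\D/\beta!\leq\D^{-3}$. This event is related to at most $\D^2$ others, so by Lemma~\ref{lll}(a) we can avoid
all such events. Each group then splits into $\beta$ independent sets. We obtain a colouring
$\chi:V\to\Z_q$, $q=\beta\D$, in which no colour appears more than $\beta$ times in a neighbourhood.
The type of a vertex is given by its original part and its colour.

We need a family of sets of types such that, for every type and every $\beta+1$ or fewer other types, some
member contains the former and none of the latter. A random set containing each type with probability
$1/(\beta+2)$ meets one such requirement with probability at least $1/(e(\beta+2))$. It is enough to check
$(qS)^{\beta+2}$ requirements, so by the union bound there is such a family with at most $C\la^2\ln(S\D)$ members.

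For a member $R$ and $a\in\Z_q$ define a colouring as follows. A vertex $x$ with type in $R$ gets the colour
$\chi(x)$. Any other vertex $v$ gets $\chi(v)+a$, unless a neighbour with type in $R$ has this colour, in
which case $v$ is blank. This colouring is proper. We take all these colourings, and $\chi$ itself.

Let $\{u,v\}$ be as in the statement. If $u$ and $v$ are twins, the pair is covered by $\chi$. Otherwise, choose
$R$ containing the type of $u$, but neither the type of $v$ nor the type of any $x\in N(v)$ with
$\chi(x)=\chi(u)$. The colouring given by $R$ and $a=\chi(u)-\chi(v)$ covers the pair.
\end{proof}

In \cite{GKV} two requirements on a code are met simultaneously by using the first and the last place where
two words differ. The following lemma provides many such extreme places. Its proof takes lattice points on
a sphere, as in Behrend's construction \cite{Be}.

\begin{lemma}\label{window}
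Let $\eps>0$ and let $s,N\geq1$ be integers. There are a dimension $D$, distinct points
$w_1,\dots,w_s\in\Z^D$, and finite sets $Y,Z\subset\Z^D$ with
$$
   |Z|\geq N \qand |Y|\leq(1+\eps)N+C_\eps s^{1+\eps},
$$
such that for every non-empty $X\subset Z$ and every $i\in[s]$ there is $y\in Y$ satisfying
$$
   \{l\in[s] \,\,|\,\, y+w_l\in X\}=\{i\}.
$$
\end{lemma}

\begin{proof}
Fix $D\geq3$ with $D/(D-2)\leq1+\eps$, and let $m=\lceil(Ds)^{1/(D-2)}\rceil$. The Euclidean norm takes at
most $Dm^2$ values on $[m]^D$, so this cube contains $s$ distinct points $w_1,\dots,w_s$ of equal norm. Put
$Z=[\,\lceil N^{1/D}\rceil\,]^D$ and $Y=Z-[m]^D$. Then $|Y|\leq(N^{1/D}+m)^D$, which gives the required bound.

Given $X$ and $i$, take $x\in X$ minimizing $\langle x,w_i\rangle$ and let $y=x-w_i$. For $l\neq i$ we have
$\langle w_l,w_i\rangle<\langle w_i,w_i\rangle$. Hence $\langle y+w_l,w_i\rangle<\langle x,w_i\rangle$,
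and $y+w_l\notin X$.
\end{proof}

Finally, for the second parts of Theorems~\ref{up} and \ref{cover} only, we quote a result of Fischer, Lehman,
Newman, Raskhodnikova, Rubinfeld, and Samorodnitsky \cite{FLN}. For every large $m$ there is a graph on $m$
vertices with at least $m^{c/\ln\ln m}$ edge-disjoint induced matchings, each having at least $cm$ edges.
We use it in the following form.

\begin{lemma}\label{rs}
There are $m\leq C\D$ and matchings $M_1,\dots,M_H$ on $[m]$, each with more than $4\D$ edges, such that
$\ln H\geq c\la/\ln\la$ and, for $i\neq i'$, every edge of $M_i$ has an end outside the vertex set
$V(M_{i'})$ of $M_{i'}$.
\end{lemma}

\section{Cardinality of nets}

Suppose that $t$ colourings cover the non-edges of $G$, and replace the colours by random points of $[0,1)$.
We want to round these points while keeping adjacent vertices apart. With one grid for all coordinates, the
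mesh must be about $1/(\D t)$ merely to treat a given vertex correctly in all $t$ colourings. This costs
$\ln(\D t)$ per coordinate, which has the order of the denominator in (\ref{er}).
Following \cite[Section~3]{Li}, we let the mesh depend on the coordinate, and pay separately for saying which
coordinate uses which mesh. In \cite{Li} the mesh is determined by the rank of a side among all the sides.
We determine it by the length of the side, which gives the exact power of $\D$.

\begin{prop}\label{net}
Let $\D\geq2$ and $t\geq1$. The class of graphs on $V$ with maximum degree at most $\D$ and Prague dimension
at most $t$ has a net of cardinality at most
$$
   (64\D)^{t|V|}.
$$
\end{prop}

\begin{proof}
Put $m=t|V|$ and $k=\lceil\log_2\D\rceil$. A dyadic interval is a set $[a2^{-l},(a+1)2^{-l})\subset[0,1)$
with integers $a,l\geq0$. Let $\Nc$ consist of the products of $m$ dyadic intervals which have all sides at most
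$2^{-k}$ and volume at least $2^{-(k+2)m}$. The sides of such a box are $2^{-k-e_i}$, where the $e_i$ are
non-negative integers with sum at most $2m$. There are ${3m\choose m}\leq8^m$ such sequences. The boxes
corresponding to one sequence are disjoint, so there are at most $2^{(k+2)m}$ of them. Therefore
$$
   |\Nc|\leq 2^{(k+5)m}\leq(64\D)^m .
$$

We check that $\Nc$ is a net. Let colourings $c_1,\dots,c_t$ cover the non-edges of a graph $G$ in the class.
To every colour of every $c_j$ assign an independent uniform point of $[0,1)$, and let $x_{v,j}$ be the point
assigned to $c_j(v)$. Let $I_{v,j}$ be the longest dyadic interval of length at most $2^{-k}$ which contains
$x_{v,j}$ and none of the points $x_{u,j}$, $u\in N(v)$. Write its length as $2^{-k-e_{v,j}}$. Since $c_j$ is
proper, for every integer $i\geq0$,
$$
   \Prob(e_{v,j}>i)\leq\D\,2^{-k-i}\leq2^{-i}.
$$
Thus $\E\, e_{v,j}\leq2$, and for some choice of the points the box $\prod_{v,j}I_{v,j}$ belongs to $\Nc$.

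If $\{u,v\}$ is a non-edge, then $x_{u,j}=x_{v,j}$ for some $j$, so $I_{u,j}$ meets $I_{v,j}$. If $u$ and $v$
are adjacent, then for every $j$ neither of the intervals $I_{u,j}$, $I_{v,j}$ contains the other. Being
dyadic, they are disjoint. Hence the box represents $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{low}]
Let $N=\lfloor n/(2\D)\rfloor\geq n/(4\D)$. Take $\D$ left and $\D$ right sets of $N$ vertices each, and
join every left set to every right set by a perfect matching. This produces
$(N!)^{\D^2}\geq(N/e)^{\D^2N}$ different $\D$-regular graphs on a fixed set of $2\D N$ vertices. Adding
isolated vertices does not decrease the dimension, so all of them have dimension at most $t=P(n,\D)$.
By Proposition~\ref{net},
$$
   \D^2N\ln(N/e)\leq 2\D N\,t\,\ln(64\D).
$$
The theorem follows, since $4e<11$.
\end{proof}

\begin{rem}\label{erlow}
For completeness we derive the Eaton--R\"odl lower bound in Theorem~\ref{cover}. Use the same graphs with
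$a=\lfloor\D/2\rfloor$ in place of $\D$. Split the left side and the right side into $N$ fixed sets of size $a$
each, and turn these sets into cliques. The degrees are less than $\D$. Every independent set of every such graph
belongs to a fixed family of $(a+1)^{2N}$ sets, and a cover of the non-edges determines the graph. Hence
$$
   T(n,\D)\geq \frac{a^2\ln(N/e)}{2\ln(a+1)},
$$
which is $(1/8-o(1))\D^2\ln n/\la$ when $\ln n\geq\D^\alpha$.
\end{rem}

\section{Cardinality of covers by colourings}

We begin with disjoint cliques.

\begin{proof}[Proof of Theorem~\ref{cliques}]
Choose $k$ with $s\leq2^k<2s$. Apply Lemma~\ref{window} with $N=\lceil\log_2r\rceil$ and with $2^k$ points
$w_a$, indexed by $a\in\F_2^k$. Label the cliques by distinct subsets of $Z$, and the vertices of each clique
by distinct elements of $\F_2^k$. For $y\in Y$, give the vertex $b$ of the clique $X$ the colour
$$
   b+\sum_{a:\ y+w_a\in X}a\ \in\ \F_2^k .
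$$
This colouring is proper. Consider vertices $b,b'$ of distinct cliques $X,X'$. For some $y\in Y$, the only
index $a$ with $y+w_a\in X\triangle X'$ is $a=b+b'$. For this $y$ the two vertices have the same colour.
Thus $Q(s,r)\leq|Y|$.
\end{proof}

Fix an integer $\kappa\in[\D]$. An edge is {\it heavy} if it lies in at least $\kappa$ triangles, and
{\it light} otherwise. A heavy edge lies inside many neighbourhoods. For this reason a few partitions of $V$
into subsets of neighbourhoods capture all heavy edges, and each partition can be treated as a union of
disjoint cliques.

\begin{prop}\label{heavy}
Let $F=\lceil100\D\la/\kappa\rceil$. There are a map $\pi:V\to[\D^2+1]^F$ and at most $F\cdot Q(\D,n)$
colourings with the following property. If $vw$ is a heavy edge, $\pi(u)=\pi(w)$, and $u$ is at distance at
least $3$ from $w$, then $\{u,v\}$ is covered.
\end{prop}

\begin{proof}
Mark the vertices independently with probability $1/\D$. For every marked $x$, form a cluster from the
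vertices whose only marked neighbour is $x$. Each remaining vertex is a cluster by itself. A cluster has at most
$\D$ vertices, and any two of them are at distance at most $2$ in $G$.

Let $vw$ be heavy. A given common neighbour of $v$ and $w$ is the only marked vertex of $N(v)\cup N(w)$ with
probability at least $\D^{-1}(1-1/\D)^{2\D}\geq1/(16\D)$. So $v$ and $w$ share a cluster with probability at
least $\kappa/(16\D)$. Take $F$ independent partitions of this kind. The event that all of them separate $v$
from $w$ has probability at most $\D^{-6}$ and is related to at most $2\D^3$ other such events.
By Lemma~\ref{lll}(a) we may assume that every heavy edge lies inside a cluster of some partition.

Consider the $i$-th partition. Each cluster is joined by edges to at most $\D^2$ others, so we can label the
clusters by elements of $[\D^2+1]$ in such a way that joined clusters have different labels. Let $\pi_i(v)$
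be the label of the cluster of $v$, and let $\pi=(\pi_1,\dots,\pi_F)$. Place the clusters inside distinct
cliques of a disjoint union of $n$ cliques of size $\D$, and take $Q(\D,n)$ colourings covering the non-edges
of this union. For each such colouring $f$, the map $v\mapsto(\pi_i(v),f(v))$ is a proper colouring of $G$.
These maps cover all pairs which lie in distinct clusters with the same label.

Given $u,v,w$ as in the statement, choose a partition in which $v$ and $w$ share a cluster. The cluster of
$u$ is a different one and has the same label. Hence $\{u,v\}$ is covered.
\end{proof}

We turn to light edges. Suppose that $V$ is divided into types so that twins are at distance at least $4$,
and let $A$ be a union of types. We use the types as colours. A vertex of $A$ either gets its own type or is
blank. A vertex outside $A$ either {\it borrows} from a neighbour $w\in A$, that is, gets the type of $w$, or
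is blank. Such an assignment is proper provided that
\begin{equation}\label{rule}
 \mbox{every lender is blank, and its borrowers form an independent set.}
\end{equation}
Indeed, let adjacent vertices $v,v'$ have the same colour. Let $w$ be $v$ itself if $v\in A$, and the lender
of $v$ otherwise. Define $w'$ similarly. Then $w,w'$ have the same type and are at distance at most $3$,
so $w=w'$. This contradicts (\ref{rule}).

In the next proposition a vertex lends only rarely. So when $v$ borrows from $w$, it has the same colour as
almost all twins of $w$. On the other hand, $v$ has enough neighbours to borrow in almost every colouring.

\begin{prop}\label{light}
Let the types and the set $A$ be as above, and let $4\kappa\la^3\leq d\leq\D$. For every $v\notin A$ let
$W(v)\subset A$ be a set of at most $d$ vertices joined to $v$ by light edges. Put
$$
   m=\left\lceil\Big(1+\frac1\la\Big)d\right\rceil \qand
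   R=\left\lceil\frac{\ln(n\D^4)}{\ln\big(d/(2\kappa\la^3)\big)}\right\rceil .
$$
Then there are $mR$ colourings covering all pairs $\{u,v\}$ in which $v\notin A$ and $u$ is a twin of a
vertex of $W(v)$.
\end{prop}

\begin{proof}
For $w\in A$, the set $\{v \,|\, w\in W(v)\}$ induces a graph of maximum degree less than $\kappa$. Split it
into independent sets $N_1(w),\dots,N_\kappa(w)$. The colourings are indexed by a {\it round} $r\in[R]$ and a
{\it slot} $j\in[m]$. Let $\rho=\la^3/d$. Take independent random variables $\xi(w,r,j)$, $w\in A$, which are equal
to each of $1,\dots,\kappa$ with probability $\rho$, and to $0$ otherwise.

In round $r$, every $v\notin A$ goes through $W(v)$ in a fixed order. For $w\in W(v)$, with $v\in N_i(w)$,
it reserves the first slot $j$ which it has not yet reserved in this round and for which $\xi(w,r,j)=i$, if there
is one. In the colouring $(r,j)$, a vertex $w\in A$ gets its own type if $\xi(w,r,j)=0$, and a vertex
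$v\notin A$ borrows from $w$ if it has reserved $j$ for $w$ in round $r$. All other vertices are blank.
Condition (\ref{rule}) holds.

We define two kinds of bad events. Let $\Ec_{v,r}$ be the event that in round $r$ the vertex $v$ finds no slot
for some $w\in W(v)$. At every step at least $d/\la$ slots are free, and the variables of $w$ are independent
of the earlier steps. Hence
$$
   \Prob(\Ec_{v,r})\leq d\,(1-\rho)^{d/\la}\leq\D\, e^{-\la^2}.
$$
Now let $u$ be a twin of $w\in W(v)$. Then $u\in A\setminus N(v)$, and $w$ is determined by $u$ and $v$. Let
$\Ec'_{v,u}$ be the event that in every round $r$ the vertex $v$ reserves a slot $j_r$ for $w$ and
$\xi(u,r,j_r)\neq0$. The reservations of $v$ do not depend on the variables of $u$. So, by the choice of $R$,
$$
   \Prob(\Ec'_{v,u})\leq(\kappa\rho)^R\leq\frac{2^{-R}}{n\D^4}.
$$
If no bad event occurs, all the required pairs are covered.

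Give weight $\D^{-4}$ to events of the first kind and weight $1/(n\D^4)$ to events of the second kind. The
variables of one vertex are used by at most $\D$ events of the first kind in each round, and by at most
$2\D n$ events of the second kind in total. An event of the first kind uses at most $\D$ vertices and one round,
so the events related to it have total weight at most $3\D^{-2}$. An event of the second kind uses at most
$2\D$ vertices, so the corresponding total is at most $6R\D^{-2}$. For large $\D$,
$$
   \D\, e^{-\la^2}\leq\D^{-4}\exp(-6\D^{-2}) \qand 2^{-R}\leq\exp(-12R\D^{-2}).
$$
Therefore Lemma~\ref{lll}(b) applies.
\end{proof}

The factor $1/2$ in Theorem~\ref{up} comes from making only one end of a typical edge responsible for it.
The rule for choosing this end must be the same for twins, so we include it in the types.

\begin{proof}[Proof of Theorem~\ref{up}(i)]
Fix $\delta\in(0,\alpha/4)$. Asymptotic notation refers to $\D\to\infty$ with $\alpha,\delta$ fixed, uniformly in
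$n\geq\exp(\D^\alpha)$. Put
$$
  \kappa=\lceil\D^{1-\alpha+2\delta}\rceil,\quad\quad k=\lceil\la^2\rceil,\quad\quad
  d=\left\lceil\frac{\D}{2k}+\D^{2/3}\right\rceil .
$$

Choose independent uniform labels $\omega(v)\in\Z_{2\D+1}$ and $\psi(v)\in[k]$, $v\in V$. We say that $v$
{\it points to} $u$ if $\omega(u)-\omega(v)\in\{0,1,\dots,\D\}$. Of any two vertices, at least one points to
the other. Given $v$, $a\in[k]$, and the value $\omega(v)$, the number of neighbours $w$ such that $v$ points to $w$ and
$\psi(w)=a$ is binomial with mean at most $\D/(2k)+1$. By Hoeffding's inequality it exceeds $d$ with
probability at most $\exp(-\D^{1/3})$. Each such event is related to at most $k(\D+1)^2$ others. By
Lemma~\ref{lll}(a) we fix labels for which all these numbers are at most $d$.

Choose greedily $\eta:V\to\{0,\dots,\D^3\}$ taking different values at distinct vertices within distance $3$.
Take the map $\pi$ and the colourings of Proposition~\ref{heavy}; here $F\leq C\la\D^{\alpha-2\delta}$.
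Apply Lemma~\ref{types} to the partition of $V$ by the values of $(\omega,\psi,\eta,\pi)$, for which
$\ln S\leq CF\la$. Twins are then at distance at least $4$. By Theorem~\ref{cliques} and since
$\ln n\geq\D^\alpha$, the number of colourings used so far is at most
\begin{equation}\label{cheap}
   F\big(C\ln n+C_\delta\D^{1+\delta}\big)+C\D\la^4F=O\big(\D^{1-\delta}\la^5\ln n\big)
   =o\left(\frac{\D\ln n}{\la}\right).
\end{equation}

Let $N^+(v)$ be the set of vertices to which $v$ points and which are joined to $v$ by light edges. We apply
Proposition~\ref{light} in the following cases.
\begin{itemize}
\item For every $a\in[k]$, with $A=\psi^{-1}(a)$ and $W(v)=N^+(v)\cap A$.
\item For every position in the binary expansion of $\eta$ and every $b\in\{0,1\}$, with $A$ the set of vertices
having the digit $b$ in this position, and $W(v)=\{w\in N^+(v)\cap A \,|\, \psi(w)=\psi(v)\}$.
\end{itemize}
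In all cases $A$ is a union of types and $|W(v)|\leq d$. Whenever $w\in N^+(v)$, there is a case with
$v\notin A$ and $w\in W(v)$. It is of the first kind if $\psi(w)\neq\psi(v)$, and of the second kind otherwise,
because $\eta(w)\neq\eta(v)$. There are at most $k+10\la$ cases, and together they use at most
\begin{equation}\label{main}
   (k+10\la)\,mR=(1+o(1))\,\frac{\D}{2}\cdot\frac{\ln n}{(\alpha-2\delta)\la}
\end{equation}
colourings.

Let $\{u,v\}$ be a non-edge, named so that $v$ points to $u$. If it is not covered by the colourings of
Lemma~\ref{types}, then $u$ is a twin of some $w\in N(v)$. If $vw$ is heavy, the pair is covered by
Proposition~\ref{heavy}. If $vw$ is light, then $w\in N^+(v)$, because $\omega(w)=\omega(u)$, and the pair is
covered by Proposition~\ref{light}. Adding (\ref{cheap}) and (\ref{main}) and taking $\delta$ small, we obtain
the result.
\end{proof}

For smaller $n$ we do not distinguish between heavy and light edges. The borrowers of a vertex use
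different colourings, which are supplied by Lemma~\ref{rs}.

\begin{proof}[Proof of Theorem~\ref{up}(ii)]
Apply Lemma~\ref{types} to the partition by the values of the map $\eta$ above. This takes $C\D\la^4$
colourings and gives at most $2\D^5$ types. Let $m,H,M_1,\dots,M_H$ be as in Lemma~\ref{rs}.

Let $A$ be a union of types and $h:A\to[H]$. To every edge $vw$ with $v\notin A$, $w\in A$ assign an edge
$e(v,w)\in M_{h(w)}$, so that edges of $G$ with a common end are assigned disjoint edges. This can be done
greedily, as at most $4\D$ choices are excluded at each step. In the colouring $j\in[m]$, a vertex $w\in A$
gets its own type if $j\notin V(M_{h(w)})$, and $v$ borrows from $w$ if $j\in e(v,w)$. Condition (\ref{rule})
holds. By Lemma~\ref{rs}, these $m$ colourings cover $\{u,v\}$ whenever $vw$ is such an edge, $u$ is a twin
of $w$, and $h(u)\neq h(w)$.

Let $J=\lceil400\la+17\ln n/\ln H\rceil$ and choose independent uniformly random unions of types
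$A_1,\dots,A_J$. For an ordered pair of distinct types, the probability that fewer than $J/8$ of these sets
contain the first type and not the second is at most $e^{-J/32}\leq\D^{-12}$. Fix sets for which this happens
for no pair. Apply the construction to each $A_i$ with an independent uniformly random $h$. A non-edge
left by Lemma~\ref{types} stays uncovered with probability at most $H^{-J/8}<n^{-2}$. Hence
$\pdim(G)\leq C\D\la^4+mJ$, which gives the stated bound.
\end{proof}

\section{Cardinality of covers by independent sets}

The colourings above have far more than $\D$ colour classes, so Theorem~\ref{cover} needs a separate
argument. We let a whole independent set act as one colour. For an independent set $A$, let $L_A$ be the set
of vertices $v$ having exactly one neighbour in $A$, and denote this neighbour by $v^*$.

\begin{defin}[admissible pair]
A pair of integers $(m,H)$, $H\geq2$, is admissible for $G$ if for every independent set $A$ and every
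$h:A\to[H]$ there are $m$ independent sets covering all pairs $\{u,v\}$ with $u\in A$, $v\in L_A$, and
$h(u)\neq h(v^*)$.
\end{defin}

\begin{lemma}\label{reduction}
If $(m,H)$ is admissible for $G$, then
$$
   \cc(\overline G)\leq C\D^2\la^7+C\D m\left(\la^2+\frac{\ln n}{\ln H}\right).
$$
\end{lemma}

\begin{proof}
In each of $F=\lceil\D\la^2\rceil$ trials, mark the vertices independently with probability $1/(4\D)$.
Let $A_i$ be the independent set of vertices which are marked in trial $i$ and have no neighbour marked in this trial.
A trial {\it serves} an ordered pair $(v,w)$ of adjacent vertices if $w$ is the only marked vertex of
$N(v)\cup N(w)$. This has probability at least $1/(8\D)$, and it implies that $v\in L_{A_i}$ and $v^*=w$.
We want every such pair to be served at least $\la^2/16$ times, and every vertex to be marked at most $\la^2$
times. By Chernoff's inequality, each of these conditions fails with probability at most $\exp(-c\la^2)$.
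Each failure is related to at most $C\D^3$ others, so Lemma~\ref{lll}(a) gives a suitable marking.

Apply Lemma~\ref{types} to the partition of $V$ by the sets $\{i \,|\, v\in A_i\}$. Here
$S\leq(F+1)^{\la^2}$, so $\ln S\leq C\la^3$. The resulting colourings have at most $C\D^2\la^7$ colour classes
with more than one element, and we put these classes in the cover.

For each $i$ choose $J=\lceil33\ln n/(\la^2\ln H)\rceil$ independent uniformly random maps $h:A_i\to[H]$,
and add the $m$ sets provided by admissibility for each map. Let $\{u,v\}$ be a non-edge not covered by the
colour classes, so that $u$ is a twin of some $w\in N(v)$. Then $u\in A_i$ for every trial $i$ serving $(v,w)$.
Hence the pair stays uncovered with probability at most $H^{-J\la^2/16}<n^{-2}$. For some choice of the maps all
non-edges are covered, and we have added at most $FJm$ sets.
\end{proof}

It remains to find admissible pairs with $m/\ln H$ much smaller than $\D$. The difficulty is that the
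neighbours of $v^*$ may be adjacent to each other. They then need different independent sets, and $v^*$ must be absent
from all of these. A vertex of $A$ may thus be absent from a constant proportion of the sets.
Lemma~\ref{window} allows us to find a place where $u$ and $v^*$ make room for almost all their neighbours
in the same way, so that these absences do no harm.

\begin{prop}\label{admissible}
(i) For every integer $K$ with $\la\leq K\leq\D$ there is an admissible pair with
$$
   m\leq C\D K^2\la \qand \ln H\geq K^2\la\ln K .
$$
(ii) There is an admissible pair with $m\leq C\D$ and $\ln H\geq c\la/\ln\la$.
\end{prop}

\begin{rem}
By Lemma~\ref{reduction}, part (i) gives
$$
   T(n,\D)\leq C\D^2\left(\la^7+K^2\la^3+\frac{\ln n}{\ln K}\right).
$$
With $K=\lceil\D^{\alpha/3}\rceil$ and Remark~\ref{erlow}, this proves Theorem~\ref{cover}(i). In the same way,
part (ii) proves Theorem~\ref{cover}(ii).
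\end{rem}

\begin{proof}
(i) Let $k=\lceil5\la\rceil$, let $p$ be a prime with $50K\leq p\leq100K$, and put $H=p^{kK^2}$.
Apply Lemma~\ref{window} with $\eps=1$, $s=K$, and $N=K^2$. Then $|Y|\leq CK^2$, and we may identify $[H]$
with a subset of $(\F_p^k)^Z$.

Let $A$ and $h$ be given. Partition $L_A$ into $\lceil(\D+1)/K\rceil$ parts so that the number of edges inside
the parts is minimal. Every vertex has fewer than $K$ neighbours in its own part, as otherwise moving it would
reduce this number. It is enough to treat one part $L$ with $3kp|Y|\leq CK^3\la$ independent sets. Fix a
proper colouring $g:L\to[K]$.

For $u\in A$ and $z\in Z$, let $f_{u,z}$ be a polynomial over $\F_p$ of degree less than $2k$. Its $k$ highest
coefficients form the $z$-th entry of $h(u)$, and its $k$ lowest coefficients are chosen independently and
uniformly. Its values at any $k$ distinct points are then independent and uniform. Since $3k\leq p$, we regard
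$[3k]$ as a subset of $\F_p$.

Let $v\in L$ and $y\in Y$ be such that $z=y+w_{g(v)}\in Z$. For each $r\in[3k]$, the vertex $v$ {\it requests}
the triple $(y,r,x)$ with $x=f_{v^*,z}(r)$. This request is {\it spoiled} if a neighbour of $v$ in $L$ requests
the same triple, or if $f_{v^*,\,y+w_l}(r)=x$ for some $l\neq g(v)$ with $y+w_l\in Z$.

The neighbours of $v$ in $L$ have other values of $g$, so their requests with this $y$ do not involve
$f_{v^*,z}$. Conditionally on all the other polynomials, each $r$ therefore has at most $2K$ values of $x$
which spoil the request. The probability that at least $k$ of these $3k$ requests are spoiled is at most
$$
   {3k\choose k}\left(\frac{2K}{p}\right)^k\leq\left(\frac{16}{50}\right)^k\leq\D^{-5}.
$$
This event uses at most $2K$ polynomials. A polynomial $f_{u,z'}$ is used only if $v$ is within distance $2$
of $u$ and $y=z'-w_l$ for some $l$, hence by at most $K\D^2$ events. So each event is related to at most
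$2\D^4$ others. By Lemma~\ref{lll}(a) we fix polynomials for which none of these events occurs.

For $(y,r,x)\in Y\times[3k]\times\F_p$, let $I(y,r,x)$ consist of the vertices of $L$ with an unspoiled request
for this triple, together with those $u\in A$ for which
\begin{equation}\label{present}
   f_{u,\,y+w_l}(r)\neq x \quad\quad \mbox{ for all $l\in[K]$ with } y+w_l\in Z .
\end{equation}
This set is independent. Indeed, $A$ is independent, adjacent vertices of $L$ spoil each other's requests,
and if $v$ requests $(y,r,x)$, then $v^*$ violates (\ref{present}).

Now let $v\in L$, $u\in A$, and $h(u)\neq h(v^*)$. The set $X=\{z\in Z \,|\, f_{u,z}\neq f_{v^*,z}\}$ is not
empty. By Lemma~\ref{window} there is $y\in Y$ such that $z=y+w_{g(v)}\in X$ and $y+w_l\notin X$ for
$l\neq g(v)$. The polynomials $f_{u,z}$ and $f_{v^*,z}$ agree at fewer than $2k$ points, and fewer than $k$
requests of $v$ with this $y$ are spoiled. So $v$ has an unspoiled request $(y,r,x)$ with $f_{u,z}(r)\neq x$.
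For $l\neq g(v)$ with $y+w_l\in Z$ we have $f_{u,\,y+w_l}(r)=f_{v^*,\,y+w_l}(r)\neq x$, because the request is
not spoiled. Thus $u$ satisfies (\ref{present}), and $I(y,r,x)$ contains both $u$ and $v$.

(ii) Take $m,H,M_1,\dots,M_H$ from Lemma~\ref{rs}. Given $A$ and $h$, assign greedily to every $v\in L_A$ an
edge $e(v)\in M_{h(v^*)}$, so that adjacent vertices get disjoint edges. For $j\in[m]$ the set
$$
   \{u\in A \,|\, j\notin V(M_{h(u)})\}\ \cup\ \{v\in L_A \,|\, j\in e(v)\}
$$
is independent. If $h(u)\neq h(v^*)$, then $e(v)$ has an end $j$ outside $V(M_{h(u)})$, and the $j$-th set
covers $\{u,v\}$.
\end{proof}

\end{document}
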